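\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb C}\def\N{\mathbb N}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fk{\mathfrak k}
\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fp{\mathfrak p}
\def\fs{\mathfrak s}\def\ft{\mathfrak t}\def\fu{\mathfrak u}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cT{\mathcal T}
\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\sL{\mathsf L}\def\sR{\mathsf R}
\def\gl{\lambda}\def\gL{\Lambda}\def\gf{\varphi}
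\def\fadc{\fa_\C^*}\def\fbdc{\fb_\C^*}\def\fhdc{\fh_\C^*}
\def\PW{\mathrm{PW}}\def\EH{\mathrm H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title{A direct proof of the Paley--Wiener theorems\\
for real reductive Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a real reductive Lie group of the Harish-Chandra class, with
maximal compact subgroup $K$. The Fourier image of the $K$-finite functions
in $C_c^\infty(G)$ was determined by O.~A.~Campoli \cite{Ca} in split rank
one, and by J.~Arthur \cite{Ar} for all $G$. In \cite{BS}, E.~P.~van den Ban
and H.~Schlichtkrull recast Arthur's theorem in terms of one minimal parabolic
subgroup and stated its counterpart for generalized functions. They derived
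both from their theorems for reductive symmetric spaces, \cite{BSpw} and
\cite{BSdpw}.

In this paper we give a short proof of these results, that is, of \cite{BS},
Thms.~3.3, 3.6 and 4.2. The proof applies to the whole Harish-Chandra class,
gives the exact radius of the support, and includes the statements about
topologies.

The theorems say that an entire function $\gf$ is a Fourier transform if and
only if it satisfies a growth estimate and the Arthur--Campoli relations.
These are the linear relations among Taylor coefficients that hold for the
Eisenstein integrals. The difficulty is to construct a preimage of $\gf$.
Arthur does so by a contour shift, a scheme of multi-dimensional residues and
Harish-Chandra's Plancherel formula. The papers \cite{BSpw} and \cite{BSdpw}
rest on a residue calculus, an inversion formula and a theory of induction of
relations. P.~Delorme \cite{Dpw} gave a representation theoretic proof of
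Arthur's theorem, which uses intertwining integrals and the classifications
of Langlands and Vogan.

We use none of these tools, and no $c$-functions, asymptotic expansions or
subrepresentation theorem. The Arthur--Campoli relations mean that $\gf$
agrees, to any finite order at any finite set of points, with the transform
of a generalized function supported on $K$. Our main observation is that,
after a finite extension of scalars, these generalized functions form a
\emph{free} module over a polynomial ring $S(\fb)$, where $\fb$ is a generic
\emph{real} subspace of a Cartan subalgebra. The coordinates of $\gf$ in a
basis can therefore be computed by Cramer's rule. The relations force them to
be entire, and because $\fb$ is real they are Euclidean Fourier transforms of
compactly supported distributions on $\fb$. A mean value operator carries
these distributions over to $G$. This yields a compactly supported preimage,
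given by the finite sum (\ref{e:inverse}). A support theorem then supplies
the exact radius.

Several ingredients have antecedents. The above reading of the relations is
due to van den Ban and S.~Souaifi \cite{BSo}. The mean value operator is a
form of Delorme's elementary construction of Arthur's multipliers,
\cite{Dmult}, which is based on M.~Flensted-Jensen's reduction to the complex
group, \cite{FJ}; see also \cite{DFJ}. These are the works closest to ours.
The freeness is a variant of a theorem of B.~Kostant and S.~Rallis \cite{KR}.
For functions on $G/K$ the support theorem is S.~Helgason's, \cite{Hsupp};
the idea of proving such a theorem by induction on moments comes from
R.~Strichartz's treatment of the Euclidean Radon transform, \cite{Str}. We
prove each of these ingredients in the form needed. What we quote is
classical: structure theory, the Harish-Chandra isomorphism, Weyl's character
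formula, and textbook results of commutative algebra and analysis.

The paper is arranged as follows. Section~\ref{s:basic} fixes notation, and
Section~\ref{s:thms} contains the statements, Theorems~\ref{t:smooth} and
\ref{t:dist}. The support theorem, which also gives injectivity, is proved in
Section~\ref{s:supp}. The mean value operator is constructed in
Section~\ref{s:mean}, and the freeness is established in
Section~\ref{s:free}. In Section~\ref{s:div} we expand $\gf$ in a basis. The
final section assembles the preimage and completes the proof.

\section{Basic concepts}\label{s:basic}
Let $\fg=\fk\oplus\fp$ be the Cartan decomposition belonging to $K$. Choose a
maximal abelian subspace $\fa$ of $\fp$, put $A=\exp\fa$, and let $M$ be the
centralizer of $A$ in $K$. We write $\cP_0$ for the finite set of minimal
parabolic subgroups $P=MAN_P$, and $\rho_P$ for half the trace of $\fa$ on
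$\fn_P$. Real analytic maps $H_P\colon G\to\fa$ and $\kappa_P\colon G\to K$
are defined by $x\in N_P\exp(H_P(x))\kappa_P(x)$.

Fix a Euclidean norm on $\fa$ that is invariant under the restricted Weyl
group. Let $B_R\subset\fa$ be the closed ball of radius $R$ about $0$, and
put $G_R=K\exp(B_R)K$. The elementary inclusion in Kostant's convexity
theorem (\cite{Hgga}, Ch.~IV, Thm.~10.5) gives
\begin{equation}\label{e:convex}
H_P(G_R)\subset B_R .
\end{equation}

Let $\tau=(\tau_1,\tau_2)$ be a unitary double representation of $K$ on a
finite dimensional Hilbert space $V$, that is, a pair of commuting left and
right actions, written $v\mapsto k_1vk_2$. A $V$-valued function or
generalized function $f$ on $G$ is $\tau$-spherical if
$f(k_1xk_2)=k_1f(x)k_2$. The smooth ones form the Fr\'echet space
$C^\infty(G:\tau)$. The compactly supported generalized ones form the space
$C_c^{-\infty}(G:\tau)$, whose topology is induced by the strong dual
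topology of $C_c^{-\infty}(G)\otimes V$. The closed subspaces of elements
supported in $G_R$ are denoted by $C_R^{\infty}(G:\tau)$ and
$C_R^{-\infty}(G:\tau)$.

Let $\tau^*$ be the contragredient double representation on $V^*$, and put
\[
\cE=C^\infty(G:\tau^*).
\]
We fix a Haar measure $dx$. Averaging over $K\times K$ shows that the pairing
$f(F)=\int_G F(x)f(x)\,dx$ identifies $C_c^{-\infty}(G:\tau)$ with the space
of continuous linear forms on $\cE$.

Let $\cA_2$ be the space of $\tau|_M$-spherical functions on $M$, with the
$L^2$ inner product for the normalized Haar measure. Evaluation at $e$
identifies it isometrically with $\{v\in V\mid mv=vm,\ m\in M\}$. For
$\psi\in\cA_2$ and $\gl\in\fadc$ the (unnormalized) Eisenstein integral is
\[
E(P:\psi:\gl:x)=\int_K k\,\psi_\gl(k^{-1}x)\,dk,\qquad
\psi_\gl(x)=e^{(\gl+\rho_P)(H_P(x))}\,\psi(e)\,\kappa_P(x).
\]
The Fourier transform $\cF_Pf\colon\fadc\to\cA_2$ of
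$f\in C_c^{-\infty}(G:\tau)$, denoted ${}^u\cF_Pf$ in \cite{BS}, is given by
\begin{equation}\label{e:fourier}
\langle\cF_Pf(\gl),\psi\rangle
=\int_G\langle f(x),E(P:\psi:-\bar\gl:x)\rangle\,dx
=\int_G\langle f(x),\psi_{-\bar\gl}(x)\rangle\,dx .
\end{equation}

From now on $\cP$ is a fixed non-empty subset of $\cP_0$, and
$\cF f=(\cF_Pf)_{P\in\cP}$. It is convenient to use coordinates. Let $J$ be
the set of pairs $j=(P,\psi)$, with $P\in\cP$ and with $\psi$ in an
orthonormal basis of $\cA_2$. Put
\[
E_j(\gl:x)=\langle\,\cdot\,,E(P:\psi:-\bar\gl:x)\rangle\in V^* .
\]
This function is real analytic in $(\gl,x)$ and holomorphic in $\gl$, and
$E_j(\gl)\in\cE$. Thus $\cF f$ is a $J$-tuple of entire functions, an element
of $\cO(\fadc)^J$, with components
\[
\cF_jf(\gl)=f(E_j(\gl)).
\]

We also need the infinitesimal characters of the $E_j(\gl)$. All symmetric
and enveloping algebras are complexified. The left and right regular
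representations of $\cU(\fg)$ are denoted by $\sL$ and $\sR$. Fix an
$\Ad(G)$-invariant symmetric form $(\cdot,\cdot)$ on $\fg$ for which $\fk$ is
negative definite, $\fp$ is positive definite, and $\fk\perp\fp$. It defines
Casimir elements $\Omega$, $\Omega_\fk$, $\Omega_\fm$ for $\fg$, $\fk$,
$\fm$. Linear forms on subspaces are extended by zero on the orthocomplement.

Let $\ft$ be maximal abelian in $\fm$ and put $\fh=i\ft\oplus\fa$. This is a
real form of a Cartan subalgebra of $\fg_\C$; let $W$ be its Weyl group. We
view $s\in S:=S(\fh)$ as a polynomial on $\fhdc$, and write $\partial(s)$ for
the corresponding differential operator on $\fh$. The center $Z$ of
$\cU(\fg)$ is identified with $S^W$ by the Harish-Chandra isomorphism. It is
fixed by $\Ad(G)$, since $G$ is of the Harish-Chandra class, and therefore
acts on $\cE$. A function $F$ on $G$ has infinitesimal character
$\gL\in\fhdc$ if $\sR_zF=z(\gL)F$ for all $z\in Z$.

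\begin{lemma}\label{l:infchar}
For a suitable orthonormal basis of $\cA_2$ there exist $\xi_j\in(i\ft)^*$
such that $E_j(\gl)$ has infinitesimal character $\gL_j(\gl):=\xi_j-\gl$. For
generic $\gl$, the stabilizer of $\gL_j(\gl)$ in $W$ is trivial.
\end{lemma}

\begin{proof}
The group $M$ is of the Harish-Chandra class, so the center $Z_M$ of
$\cU(\fm)$ acts on $\cA_2$. Its image is commutative and closed under
adjoints. Take an orthonormal basis of joint eigenfunctions $\psi$. Then
$m\mapsto\langle\,\cdot\,,\psi(m)\rangle$ has the infinitesimal character
$\xi$ of an irreducible representation of the identity component of $M$, and
$\xi$ is orthogonal to no root of $\fm$.

The function $\langle\,\cdot\,,\psi_{-\bar\gl}\rangle$ is left
$N_P$-invariant and right $K$-equivariant, and on $MA$ it equals
$a^{-\gl+\rho_P}\langle\,\cdot\,,\psi(m)\rangle$. As
$Z\subset Z_MS(\fa)+\fn_P\,\cU(\fg)$, the usual computation for induced
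representations (\cite{Kn}, Prop.~8.22) shows that it has infinitesimal
character $\xi-\gl$. This property passes to left translates and their
integrals. Finally, a root of $\fh$ that is not a root of $\fm$ is non-zero
on $\fa$. Hence no root is orthogonal to $\xi-\gl$ if $\gl$ is generic.
\end{proof}

We use such a basis in the sequel. The definitions in the next section do not
depend on this choice.

\section{The Paley--Wiener theorems}\label{s:thms}
A \emph{Taylor functional} on $\cO(\fadc)^J$ is a finite linear combination
of functionals $\gf\mapsto\partial^\alpha\gf_j(\gl)$, where the multi-index
$\alpha$, the index $j$ and the point $\gl\in\fadc$ may vary from term to
term.

\begin{defi}\label{d:AC}
An \emph{Arthur--Campoli functional} is a Taylor functional that annihilates
$(E_j(\,\cdot\,:x)v)_{j\in J}$ for all $x\in G$ and $v\in V$. We say that
$\gf\in\cO(\fadc)^J$ satisfies the \emph{Arthur--Campoli relations} if it is
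annihilated by all these functionals.
\end{defi}

For $R>0$, an integer $n$ and an entire function $\gf$ on $\fadc$, put
\[
\|\gf\|_{R,n}=\sup_{\gl\in\fadc}\,(1+|\gl|)^n\,e^{-R|\mathrm{Re}\,\gl|}\,
|\gf(\gl)| .
\]
Let $\EH_R$ be the Fr\'echet space of entire functions for which all these
norms are finite. Let $\EH_R^*$ be the locally convex inductive limit of the
Banach spaces $\EH^*_{R,n}=\{\gf\mid\|\gf\|_{R,-n}<\infty\}$, for $n\in\N$.
The Euclidean Paley--Wiener--Schwartz theorem (\cite{Ho}, Thm.~7.3.1) says
that $\EH_R$ and $\EH_R^*$ consist of the Fourier--Laplace transforms of the
smooth functions, respectively distributions, on $\fa$ with support in $B_R$.

\begin{defi}
The \emph{Paley--Wiener spaces} $\PW_R(G,\tau,\cP)\subset(\EH_R)^J$ and
$\PW^*_R(G,\tau,\cP)\subset(\EH^*_R)^J$ consist of the elements that satisfy
the Arthur--Campoli relations. They carry the relative topologies.
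\end{defi}

Both subspaces are closed, since Taylor functionals are continuous.

\begin{thm}[Arthur]\label{t:smooth}
For every $R>0$, the transform $\cF$ is an isomorphism of topological vector
spaces $C_R^\infty(G:\tau)\to\PW_R(G,\tau,\cP)$.
\end{thm}

\begin{thm}[van den Ban and Schlichtkrull]\label{t:dist}
For every $R>0$, the transform $\cF$ is an isomorphism of topological vector
spaces $C_R^{-\infty}(G:\tau)\to\PW^*_R(G,\tau,\cP)$.
\end{thm}

\begin{rem}
For $\cP=\{P\}$ these are Thms.~3.6 and 4.2 of \cite{BS}. For $\cP=\cP_0$
they are Thm.~3.3 and the assertion of Remark~4.3 there. In the arXiv text of
\cite{BS}, Def.~3.1, the vector $v$ is allowed to depend on $P$. A common
vector is meant, as in Definition~\ref{d:AC}. This is how the definition is
used in \cite{BS}, Lemma~6.2, and otherwise no relation would link the
transforms for different $P$.
\end{rem}

\section{The Abel transform and supports}\label{s:supp}
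In this section $P=MAN\in\cP_0$ is fixed and $\rho=\rho_P$.

\begin{lemma}\label{l:horo}
Let $B\subset\fa$ be compact and convex, possibly empty. Let $\cV$ be the
space of left and right $K$-finite functions $h\in C_c^\infty(G)$ such that
\begin{equation}\label{e:horo}
\int_N h(k_1\exp(H)\,n\,k_2)\,dn=0\qquad(k_1,k_2\in K,\ H\in\fa\setminus B).
\end{equation}
Then every $h\in\cV$ is supported in $K\exp(B)K$.
\end{lemma}

\begin{proof}
If $x\in k_1a_1N$ and $y\in Na_2k_2$, with $a_1,a_2\in A$, then
$\int_Nh(xny)\,dn$ is a positive multiple of the integral in (\ref{e:horo})
for $H=\log(a_1a_2)$. So (\ref{e:horo}) says that $\int_Nh(xny)\,dn$ vanishes
on a certain open subset of $G\times G$. Differentiating in $x$ and $y$, we
see that $\cV$ is stable under $\sL_u$ and $\sR_u$ for $u\in\cU(\fg)$. It is
also stable under $K\times K$.

A polynomial $p$ on $N$, in exponential coordinates, is said to have weight
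$\mu$ if $p(ana^{-1})=a^\mu p(n)$ for $a\in A$. Every polynomial is a sum of
such. The weights are sums of roots of $\fa$ in $\fn$, and only the constants
have weight $0$. We claim that the moment
\[
I_p(h)(H)=\int_Nh(\exp(H)\,n)\,p(n)\,dn
\]
vanishes for all $h\in\cV$ and $H\notin B$. We use induction on the height of
$\mu$. The case $\mu=0$ is (\ref{e:horo}), so let $\mu\ne0$.

If $X\in\fn$ is a root vector for $\alpha$, then $\sL_Xp$ and $\sR_Xp$ are
polynomials of weight $\mu-\alpha$. By integration by parts and the induction
hypothesis, $I_p(\sL_uh)$ and $I_p(\sR_uh)$ vanish outside $B$ for all
$u\in\fn\,\cU(\fg)$. For $X\in\fa$, a change of variables gives
\[
I_p(\sL_Xh)=-\partial_XI_p(h),\qquad
I_p(\sR_Xh)=\bigl(\partial_X+(2\rho+\mu)(X)\bigr)I_p(h).
\]
Now $\Omega\in\Omega_\fm+\omega+\fn\,\cU(\fg)$, where $\omega\in S(\fa)$ is
the polynomial $\omega(\gl)=(\gl,\gl-2\rho)$, and
\[
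\omega(\gl+2\rho+\mu)-\omega(-\gl)=2(\gl,\mu)+(\mu,\mu+2\rho).
\]
Let $X_\mu\in\fa\setminus\{0\}$ be dual to $\mu$. Applying $I_p$ to the
identity $\sR_\Omega h=\sL_\Omega h$, we find that outside $B$
\begin{equation}\label{e:ode}
2\,\partial_{X_\mu}I_p(h)
=I_p\bigl(\sL_{\Omega_\fm}h-\sR_{\Omega_\fm}h-(\mu,\mu+2\rho)h\bigr).
\end{equation}
Let $h$ run through a basis of a finite dimensional $K\times K$-stable
subspace of $\cV$. Then (\ref{e:ode}) is a homogeneous linear system of
ordinary differential equations along the lines parallel to $X_\mu$. If
$H\notin B$, then by convexity one of the two half-lines from $H$ with
direction $\pm X_\mu$ avoids $B$. The moments have compact support, so they
vanish far out on this half-line, and therefore at $H$. This proves the claim.

By the Weierstrass approximation theorem, $h(\exp(H)n)=0$ for $H\notin B$ and
$n\in N$. The same holds for the $K\times K$-translates of $h$. Since
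$G=KAK$, the lemma follows.
\end{proof}

Let $f\in C_c^{-\infty}(G:\tau)$. The convolution
$f^N=\int_Nf(n\,\cdot\,)\,dn$ is left $N$-invariant and right $K$-equivariant.
In Iwasawa coordinates it therefore has the form
\[
f^N(n\exp(H)k)=e^{\rho(H)}f^P(H)\,k .
\]
The generalized function $f^P$ on $\fa$ is the Abel transform of $f$. It has
values in $\cA_2$, because $M$ normalizes $N$ and preserves $dn$. It is
supported in $H_P(\supp f)$, and it is smooth if $f$ is. Normalize the
measures so that $dx=e^{-2\rho(H)}dn\,dH\,dk$. Then (\ref{e:fourier}) becomes
\begin{equation}\label{e:abel}
\cF_Pf(\gl)=\int_\fa e^{-\gl(H)}f^P(H)\,dH .
\end{equation}

\begin{prop}\label{p:supp}
Let $f\in C_c^{-\infty}(G:\tau)$ and $R>0$.
\begin{enumerate}
\item[\rm(a)] If $\supp f\subset G_R$, then $\cF_Pf\in\EH_R^*\otimes\cA_2$.
If $f$ is also smooth, then $\cF_Pf\in\EH_R\otimes\cA_2$. If
$\supp f\subset K$, then $\cF_Pf$ is a polynomial.
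\item[\rm(b)] If $\cF_Pf\in\EH_R^*\otimes\cA_2$, then $\supp f\subset G_R$.
If $\cF_Pf=0$, then $f=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from (\ref{e:convex}), (\ref{e:abel}) and the Euclidean
theorem. In (b), the Euclidean theorem gives $\supp f^P\subset B$, with
$B=B_R$ and $B=\varnothing$ respectively. Let $\chi\in C_c^\infty(G)$ be
invariant under conjugation by $K$ and supported in $G_\epsilon$. Then
$f*\chi$ is smooth, compactly supported and $\tau$-spherical. By
(\ref{e:convex}), the function $(f*\chi)^N=f^N*\chi$ is supported in
\[
N\exp(B)\,G_\epsilon\subset N\exp(B+B_\epsilon)K .
\]
So Lemma~\ref{l:horo} applies to the scalar components of $f*\chi$, and shows
that $f*\chi$ is supported in $K\exp(B+B_\epsilon)K$. Now let $\chi$ run
through an approximate identity, with $\epsilon\to0$.
\end{proof}

\section{A mean value operator}\label{s:mean}
Let $\cD\subset C_c^{-\infty}(G:\tau)$ be the span of the linear forms
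\[
D_{u,v}\colon F\mapsto(\sR_uF)(e)\,v\qquad(u\in\cU(\fg),\ v\in V)
\]
on $\cE$. As generalized functions they are supported on $K$.

\begin{prop}\label{p:mean}
For every $D\in\cD$ there exist $d\in\N$ and a linear map
$\cM_D\colon\cE\to C^\infty(\fh)$ with the following properties.
\begin{enumerate}
\item[\rm(a)] For each $n\in\N$, the $C^n$ seminorm of $\cM_DF$ on a given
compact subset of $\fh$ is bounded by a constant times the $C^{n+d}$ seminorm
of $F$ on some compact subset of $G$, both independent of $F$.
\item[\rm(b)] If $F\in\cE$ is real analytic and has infinitesimal character
$\gL$, then
\[
\cM_DF(H)=D(F)\sum_{w\in W}e^{w\gL(H)}\qquad(H\in\fh).
\]
\end{enumerate}
\end{prop}

The proof uses Mostow's decomposition (\cite{Mo}; see \cite{Sch},
Prop.~7.1.2), which reads as follows. Let $G'$ be a connected semisimple Lie
group with finite center, with Cartan decomposition $\fu\oplus\fs$ and
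corresponding maximal compact subgroup $U$. Let $\fs_\pm$ be the eigenspaces
in $\fs$ of an involution of $G'$ that commutes with the Cartan involution.
Then $(Y,X,g)\mapsto e^Ye^Xg$ is a diffeomorphism from
$\fs_+\times\fs_-\times U$ onto $G'$. Being real analytic, it has a real
analytic inverse.

We apply this to $G'=\Int(\fg_\C)$, with $U=\Int(\fk+i\fp)$ and with the
complex linear extension of the Cartan involution of $\fg$. Let $\fc$ be the
center of $\fg$. Then $G^c=G'\times\fc_\C$ is a complex Lie group with Lie
algebra $\fg_\C$; we denote its exponential map by $T\mapsto e^T$. Put
$\fs=i\fk\oplus\fp$. This space is $U$-stable and contains $\fh$. There are
real analytic maps $Y\colon\fs\to i\fk$ and $X\colon\fs\to\fp$, vanishing at
$0$, such that
\begin{equation}\label{e:mostow}
e^T=e^{Y(T)}e^{X(T)}e^{Y(T)}\qquad(T\in\fs).
\end{equation}
Indeed, in the factor $G'$ one writes $e^{T/2}=e^Ye^{X/2}g$ and multiplies
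this element on the right by the inverse of its image under the Cartan
involution of $G'$. In the central factor one solves $T=2Y+X$. No
homomorphism from $G$ to $G^c$ will be needed, so $G$ may be non-linear or
disconnected.

\begin{proof}[Proof of Proposition~\ref{p:mean}]
Let $\sigma=(\sigma_1,\sigma_2)$ be any finite dimensional double
representation of $K$, and extend its differential complex linearly to
$\fk_\C$. For $F\in C^\infty(G:\sigma)$ define
\[
\widetilde F(T)=e^{\sigma_1(Y(T))}\,F(\exp X(T))\,e^{\sigma_2(Y(T))}
\qquad(T\in\fs).
\]
Choose positive roots for $\fh$ in $\fg_\C$. Let $\delta$ be their half sum,
let $\varpi\in S$ be the product of the positive coroots, and let
$\Delta=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$. With $dg$ the
normalized Haar measure on $U$, put
\[
\cM F(H)=\varpi(\delta)^{-1}\,\partial(\varpi)
\Bigl[\Delta(H)\int_U\widetilde F(gH)\,dg\Bigr]\qquad(H\in\fh).
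\]
This operator has property (a), with $d=\deg\varpi$. We claim that
\begin{equation}\label{e:mean}
\cM F=\sum_{w\in W}e^{w\gL}\,F(e)
\end{equation}
if $F$ is real analytic with infinitesimal character $\gL$. Both sides are
then real analytic on $\fh$, so it suffices to compare their Taylor series
at $0$.

The series $F^c(e^T)=\sum_n(\sR_T^nF)(e)/n!$ converges for small
$T\in\fg_\C$, and defines a holomorphic function $F^c$ near the identity of
$G^c$. For small $Y\in\fk$ and $X\in\fp$, the Campbell--Hausdorff formula
gives
\[
F^c(e^Ye^Xe^Y)=F(\exp Y\exp X\exp Y)
=e^{\sigma_1(Y)}F(\exp X)\,e^{\sigma_2(Y)} .
\]
The outer members are holomorphic in $Y$, so they also agree for small
$Y\in i\fk$. By (\ref{e:mostow}), $\widetilde F(T)=F^c(e^T)$ for small
$T\in\fs$.

The element $z_n(H)=\int_U(gH)^n\,dg$ of $\cU(\fg)$ is $U$-invariant, hence
lies in $Z$. Therefore $\int_U\widetilde F(gH)\,dg$ has the Taylor series
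$\Phi_\gL(H)F(e)$, where
\[
\Phi_\gL(H)=\sum_{n\ge0}\frac{z_n(H)(\gL)}{n!} .
\]
This is a formal power series in $H$ whose coefficients are polynomials in
$\gL$. Suppose for a moment that $\gL-\delta$ is the highest weight of a
finite dimensional irreducible representation $\pi$ of $\fg_\C$. Taking
traces gives $z_n(H)(\gL)=\tr(\pi(H)^n)/\dim\pi$. By Weyl's character and
dimension formulas,
\[
\Delta\Phi_\gL=\frac{\varpi(\delta)}{\varpi(\gL)}\sum_{w\in W}\det(w)\,e^{w\gL},
\qquad\mbox{so that}\qquad
\partial(\varpi)[\Delta\Phi_\gL]=\varpi(\delta)\sum_{w\in W}e^{w\gL} .
\]
Such $\gL$ are Zariski dense in $\fhdc$. Hence the last identity holds for
all $\gL$, coefficient by coefficient. This proves (\ref{e:mean}).

Now let $D\in\cD$, and let $\cU_n\subset\cU(\fg)$ be the space of elements of
order at most $n$. For $F\in\cE$ define $F^{(n)}\colon G\to\Hom(\cU_n,V^*)$
by $F^{(n)}(x)(u)=\sR_uF(x)$. This function is spherical for the double
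representation
\[
(k_1\eta k_2)(u)=k_1\,\eta(\Ad(k_2)u)\,k_2\qquad(\eta\in\Hom(\cU_n,V^*)).
\]
It inherits real analyticity and the infinitesimal character from $F$. For
large $n$ there is a linear form $\ell$ such that $D(F)=\ell(F^{(n)}(e))$ for
all $F\in\cE$. The map $\cM_DF=\ell\circ\cM(F^{(n)})$ satisfies (a) and (b).
\end{proof}

\section{Generalized functions supported on $K$}\label{s:free}
We first relate $\cD$ to the Arthur--Campoli relations, following \cite{BSo}.

\begin{lemma}\label{l:jets}
For $f\in C_c^{-\infty}(G:\tau)$, the function $\cF f$ satisfies the
Arthur--Campoli relations. If $\gf\in\cO(\fadc)^J$ satisfies them, then for
every finite set $\Xi\subset\fadc$ and every $n\in\N$ there exists $D\in\cD$
such that $\gf-\cF D$ vanishes to order $n$ on $\Xi$.
\end{lemma}

\begin{proof}
Applying a Taylor functional $\cL$ to $(E_j(\,\cdot\,:x))_{j\in J}$ yields a
real analytic function $E_\cL\in\cE$, and $\cL(\cF f)=f(E_\cL)$. By
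definition, $\cL$ is an Arthur--Campoli functional if and only if $E_\cL=0$.
This gives the first assertion.

If $\cL$ annihilates $\cF\cD$, then all derivatives of $E_\cL$ vanish at $e$.
Since $K$ meets every component of $G$, it follows that $E_\cL=0$, and so
$\cL\gf=0$. Thus, in the finite dimensional space of $n$-jets on $\Xi$, the
jet of $\gf$ is annihilated by every linear form that annihilates the jets of
$\cF\cD$. It is therefore one of these jets.
\end{proof}

The space $\cD$ is a $Z$-module by $(zD)(F)=D(\sR_zF)$, and
Lemma~\ref{l:infchar} gives
\begin{equation}\label{e:Zaction}
\cF_j(zD)(\gl)=z(\gL_j(\gl))\,\cF_jD(\gl).
\end{equation}
By Chevalley's theorem, $S$ is a free $Z$-module with a homogeneous basis
$s_1,\dots,s_{|W|}$. Choose a real subspace $\fb\subset\fh$ that is
complementary to each of the finitely many subspaces $w(i\ft)$, for $w\in W$.
Then $\dim\fb=\dim\fa$, and
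\begin{equation}\label{e:b}
\gl\mapsto(w\gl)|_\fb\ \mbox{ is a linear bijection }\ \fa^*\to\fb^*,
\mbox{ for every } w\in W.
\end{equation}

\begin{prop}\label{p:free}
The $S$-module $S\otimes_Z\cD$ is free over $S(\fb)$.
\end{prop}

We use the following standard property of Cohen--Macaulay algebras
(\cite{Sta}, Prop.~3.1). Let $\cT$ be a commutative $\N$-graded algebra with
$\cT_0=\C$ that is free of finite rank over a polynomial subalgebra on $n$
homogeneous generators. Let $t_1,\dots,t_n\in\cT$ be homogeneous of positive
degree, with $\cT/(t_1,\dots,t_n)$ finite dimensional. Then these elements
are algebraically independent, and $\cT$ is free over $\C[t_1,\dots,t_n]$.

\begin{proof}
We begin by computing the graded module associated with $\cD$. Let $K$ act on
$V$ and $V^*$ by conjugation, and let $\sym\colon S(\fg)\to\cU(\fg)$ be
symmetrization. For $p\in S(\fp)$ and $v\in V$ put
$[p\otimes v]=D_{\sym(p),v}$. This is the linear form
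$F\mapsto\partial(p)(F\circ\exp|_\fp)(0)\,v$. By the Cartan decomposition,
$F\mapsto F\circ\exp|_\fp$ maps $\cE$ bijectively onto the space of smooth
$K$-equivariant maps $\fp\to V^*$. Hence the map
$[\,\cdot\,]\colon S(\fp)\otimes V\to\cD$ factors through averaging over $K$,
and it is injective on $(S(\fp)\otimes V)^K$. Let $\cD_n$ be the image of the
elements of degree at most $n$.

For $u\in\cU_n$, let $\bar u\in S^n(\fp)$ be the restriction to $\fp^*$ of
its symbol of order $n$. By the Poincar\'e--Birkhoff--Witt theorem,
$u-\sym(\bar u)\in\fk\,\cU_{n-1}+\cU_{n-1}$. Also,
$D_{Yu',v}=-D_{u',\tau_1(Y)v}$ for $Y\in\fk$ and $u'\in\cU(\fg)$. Induction
on $n$ now gives
\begin{equation}\label{e:symbol}
D_{u,v}\in[\bar u\otimes v]+\cD_{n-1}.
\end{equation}
So the $\cD_n$ exhaust $\cD$, and the associated graded space is
$(S(\fp)\otimes V)^K$.

By Chevalley's restriction theorem, each $z\in Z=S^W$ extends uniquely to an
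invariant polynomial on $\fg_\C^*$. Restricting that polynomial to $\fp^*$
defines a homomorphism of graded algebras $Z\to S(\fp)^K$, $z\mapsto\bar z$,
with $\bar z=z$ on $\fadc$. If $z$ is homogeneous of degree $n$, then it lies
in $\cU_n$, and the invariant polynomial is its symbol. Since
$zD_{u,v}=D_{uz,v}$, it follows from (\ref{e:symbol}) that $z$ acts on the
graded space as multiplication by $\bar z$.

Filter $S\otimes_Z\cD=\bigoplus_rs_r\otimes\cD$ by placing $s_r\otimes\cD_n$
in degree $\deg s_r+n$. The associated graded $S$-module is then
\[
S\otimes_Z(S(\fp)\otimes V)^K=(\cT\otimes V)^K,\qquad\mbox{where}\quad
\cT:=S\otimes_ZS(\fp)
\]
and $K$ acts trivially on $S$.

The algebra $\cT$ is free of rank $|W|$ over $S(\fp)$. Let $\fa^\perp$ be the
orthocomplement of $\fa$ in $\fp$. Bases of $\fb\subset S$ and
$\fa^\perp\subset S(\fp)$ together give $\dim\fp$ elements of degree one in
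$\cT$. We determine their common zeros. A homomorphism $\cT\to\C$ is a pair
$(\gL,\eta)\in\fhdc\times\fp_\C^*$ with $z(\gL)=\bar z(\eta)$ for all
$z\in Z$. If it annihilates $\fa^\perp$, then $\eta\in\fadc$, and so
$\gL\in W\eta$. If it also annihilates $\fb$, then $\eta=0$ and $\gL=0$, by
(\ref{e:b}). By the Nullstellensatz, the quotient of $\cT$ by these elements
is finite dimensional. Hence $\cT$ is free over $S(\fb)\otimes S(\fa^\perp)$,
and in particular over $S(\fb)$.

Averaging over $K$ exhibits $(\cT\otimes V)^K$ as a graded direct summand of
the free $S(\fb)$-module $\cT\otimes V$. It is thus projective and
$\N$-graded, so it has a homogeneous basis by the graded Nakayama lemma. Any
lift of this basis to $S\otimes_Z\cD$ is a basis over $S(\fb)$, by induction
on the filtration degree.
\end{proof}

\section{Division}\label{s:div}
The next lemma is Euclidean. Its estimate is the classical one of Malgrange;
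compare \cite{Ho}, Sect.~7.3.

\begin{lemma}\label{l:cramer}
Let $Q$ be a matrix of polynomials on $\fbdc$ whose columns are linearly
independent over $S(\fb)$, and let $g$ be a vector of entire functions.
Assume that for every point of $\fbdc$ and every $n\in\N$ there is a vector
$c'$ of polynomials such that $g-Qc'$ vanishes to order $n$ at that point.
Then $g=Qc$ for a vector $c$ of entire functions, and
\[
|c(\nu)|\le C(1+|\nu|)^d\sup_{|\zeta|\le1}|g(\nu+\zeta)|\qquad(\nu\in\fbdc),
\]
with $C$ and $d$ depending only on $Q$.
\end{lemma}

\begin{proof}
Some maximal minor $q$ of $Q$ is non-zero, and Cramer's rule gives a
polynomial matrix $Q'$ with $Q'Q=qI$. The ring of holomorphic germs at a point
is Noetherian and local. By Krull's intersection theorem, applied to the
cokernel of $Q$ over this ring, we have $g=Qc$ near each point, with $c$
holomorphic. Necessarily $qc=Q'g$, so the local solutions fit together.

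Choose a unit vector $\zeta$ at which the top degree part of $q$ has a value
$a\ne0$. For fixed $\nu$, write $q(\nu+t\zeta)=a\prod_k(t-t_k)$. On the
circle $|t|=1$ this has the same modulus as $a\prod_k(1-\bar t_kt)$. The
maximum principle, applied to the product of the latter polynomial with
$c(\nu+t\zeta)$, gives
\[
|a|\,|c(\nu)|\le\max_{|t|=1}|(Q'g)(\nu+t\zeta)|. \qedhere
\]
\end{proof}

\begin{prop}\label{p:expand}
There exist finitely many $D_{lr}\in\cD$, with $1\le l\le m$ and
$1\le r\le|W|$, such that the following holds. For every
$\gf\in\PW_R^*(G,\tau,\cP)$ there are compactly supported distributions
$\gamma_1,\dots,\gamma_m$ on $\fb$ whose transforms $c_l(\nu)=\gamma_l(e^\nu)$
satisfy
\begin{equation}\label{e:expand}
\gf_j(\gl)=\sum_{l,r}c_l\bigl(w\gL_j(\gl)|_\fb\bigr)\;
s_r\bigl(w\gL_j(\gl)\bigr)\;\cF_jD_{lr}(\gl)
\end{equation}
for all $w\in W$, $j\in J$ and $\gl\in\fadc$. If $\gf\in\PW_R(G,\tau,\cP)$,
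then the $\gamma_l$ are smooth.
\end{prop}

\begin{proof}
For $\nu\in\fbdc$, let $\gl_{w,j}(\nu)$ be the solution $\gl$ of
$w\gL_j(\gl)|_\fb=\nu$. By (\ref{e:b}), $\gl_{w,j}$ is an affine bijection
$\fbdc\to\fadc$ with real linear part. Define
$\Theta\colon S\otimes_Z\cD\to S(\fb)^{W\times J}$ by
\[
\Theta(s\otimes D)_{w,j}(\nu)=s(w\gL_j(\gl))\,\cF_jD(\gl),\qquad
\gl=\gl_{w,j}(\nu).
\]
The right-hand side is a polynomial in $\nu$, by Proposition~\ref{p:supp}(a).
The map is well defined by (\ref{e:Zaction}), and it is $S(\fb)$-linear by
the definition of $\gl_{w,j}$.

We show that $\Theta$ is injective. Assume that
$\Theta(\sum_rs_r\otimes D_r)=0$, so that
\[
\sum_rs_r(w\gL_j(\gl))\,\cF_jD_r(\gl)=0\qquad\mbox{for all }w,\ j,\ \gl.
\]
If $\gL$ has trivial stabilizer, the square matrix $(s_r(w\gL))_{w,r}$ is
invertible. Indeed, $S$ restricts onto the space of all functions on the
orbit $W\gL$, while $Z$ restricts to the constants. By Lemma~\ref{l:infchar},
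$\cF_jD_r$ vanishes generically, hence everywhere. So $D_r=0$, by
Proposition~\ref{p:supp}(b).

It follows that the free module of Proposition~\ref{p:free} has finite rank.
Let $\beta_l=\sum_rs_r\otimes D_{lr}$, for $1\le l\le m$, be a basis, and let
$Q$ be the matrix with columns $\Theta(\beta_l)$. These columns are a basis
of the image of $\Theta$.

Given $\gf$, put $g_{w,j}=\gf_j\circ\gl_{w,j}$. Let $\nu\in\fbdc$ and
$n\in\N$. Apply Lemma~\ref{l:jets} to the set of points $\gl_{w,j}(\nu)$. It
provides $D\in\cD$ such that $g-\Theta(1\otimes D)$ vanishes to order $n$ at
$\nu$. Hence Lemma~\ref{l:cramer} applies, and $g=Qc$ with $c$ entire. The
component $(w,j)$ of this equation is (\ref{e:expand}).

Since the $\gl_{w,j}$ have real and invertible linear parts, there is an
$R'>0$ such that
\[
\sup_{\nu\in\fbdc}\,(1+|\nu|)^{n}e^{-R'|\mathrm{Re}\,\nu|}\,|g(\nu)|<\infty
\]
for some integer $n$, and for every $n$ if $\gf\in\PW_R(G,\tau,\cP)$. By
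Lemma~\ref{l:cramer}, the same is true of $c$. The Euclidean
Paley--Wiener--Schwartz theorem on $\fb$ now provides the $\gamma_l$.
\end{proof}

\section{The inverse transform}\label{s:inverse}
We can now prove Theorems~\ref{t:smooth} and \ref{t:dist}. By
Proposition~\ref{p:supp} and Lemma~\ref{l:jets}, the transform $\cF$ maps
$C_R^\infty(G:\tau)$ and $C_R^{-\infty}(G:\tau)$ injectively into the
respective Paley--Wiener spaces.

\medskip\noindent\emph{Surjectivity for generalized functions.}
Let $\gf\in\PW_R^*(G,\tau,\cP)$, and let $\gamma_l$ be as in
Proposition~\ref{p:expand}. For $F\in\cE$ put
\begin{equation}\label{e:inverse}
f(F)=\frac1{|W|}\sum_{l,r}
\gamma_l\Bigl(\bigl[\partial(s_r)\,\cM_{D_{lr}}F\bigr]\big|_\fb\Bigr).
\end{equation}
By Proposition~\ref{p:mean}(a) this is a continuous linear form on $\cE$, so
$f\in C_c^{-\infty}(G:\tau)$. Take $F=E_j(\gl)$ and write $\gL=\gL_j(\gl)$.
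Then Proposition~\ref{p:mean}(b) and (\ref{e:expand}) give
\[
\cF_jf(\gl)=\frac1{|W|}\sum_{w\in W}\sum_{l,r}
c_l(w\gL|_\fb)\,s_r(w\gL)\,\cF_jD_{lr}(\gl)=\gf_j(\gl).
\]
Thus $\cF f=\gf$. By Proposition~\ref{p:supp}(b), $f$ is supported in $G_R$.

\medskip\noindent\emph{Surjectivity for smooth functions.}
Let $\gf\in\PW_R(G,\tau,\cP)$. The $\gamma_l$ are now smooth. By
(\ref{e:inverse}) and Proposition~\ref{p:mean}(a), the unique preimage $f$ of
$\gf$ has order at most $d_0$, where $d_0$ does not depend on $\gf$.

For each $n\in\N$, the transform of $\sR_\Omega^nf$ has the components
$\Omega(\gL_j(\gl))^n\gf_j(\gl)$. It satisfies the Arthur--Campoli relations
by Lemma~\ref{l:jets}, so it again lies in $\PW_R(G,\tau,\cP)$. Therefore all
$\sR_\Omega^nf$ have order at most $d_0$. On spherical functions,
$\sR_{\Omega_\fk}$ acts by a constant endomorphism of $V$. Hence all
$(\sR_\Omega-2\sR_{\Omega_\fk})^nf$ have order at most $d_0$ as well, and so
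they lie in one and the same local Sobolev space. The operator
$\sR_\Omega-2\sR_{\Omega_\fk}$ is elliptic of order two. By elliptic
regularity, $f$ lies in every local Sobolev space, and so
$f\in C_R^\infty(G:\tau)$.

\medskip\noindent\emph{The topologies.}
In both theorems $\cF$ is now known to be bijective. Its graph is closed,
being defined by the equations $f(E_j(\gl))=\gf_j(\gl)$. The spaces in
Theorem~\ref{t:smooth} are Fr\'echet spaces, so $\cF$ and $\cF^{-1}$ are
continuous by the closed graph theorem.

For Theorem~\ref{t:dist}, recall that a (DFS) space is an inductive limit of
a sequence of Banach spaces with compact injections. Strong duals of
Fr\'echet--Schwartz spaces are (DFS), and so are closed subspaces of (DFS)
spaces with the relative topology; see \cite{Ko}. In particular,
$C_R^{-\infty}(G:\tau)$ is (DFS). The inclusions
$\EH^*_{R,n}\subset\EH^*_{R,n+1}$ are compact, by Montel's theorem and because
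the ratio of the weights tends to zero at infinity. Hence $\PW_R^*(G,\tau,\cP)$
is (DFS) too. A linear map with closed graph between Hausdorff inductive
limits of sequences of Banach spaces is continuous (\cite{MV}, Ch.~24).
Applying this to $\cF$ and $\cF^{-1}$ completes the proof of both theorems.
\qed

\end{document}
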